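\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Counting shifted powers in recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of perfect powers, of all exponents together, in a linear recurrence sequence of height $H$. Every non-degenerate binary recurrence contains $O((\log H)^C)$ of them. For a simple recurrence of any order with a root $\alpha$ that dominates the others by a fixed power, the number of index $\gg \log H/\log|\alpha|$ is $O((\log\log H)^C)$, unless an identity produces infinitely many. These bounds are exponentially smaller than those obtained by first bounding the exponent. In particular, for fixed $a$ and $c$, the Lucas sequence of a real quadratic unit $\epsilon$ has $O((\log\log 16\epsilon)^C)$ terms of the form $ax^n+c$. The main tool is a bound for the index of a multiplicative group in its saturation, in which each generator is credited with its own proximity to $1$.
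\end{abstract}
\maketitle

%------------------------------------------
\section{Introduction}
%------------------------------------------

Peth\H{o} \cite{Pe} and Shorey and Stewart \cite{ShSt} showed that a non-degenerate binary recurrence sequence contains only finitely many perfect powers. When the roots are units, Stewart \cite{St} obtained the same conclusion for shifted powers $x^n+c$. Behind his result lies the finiteness theorem of \cite{ShSt} for the equation
\begin{equation}\label{conic}
ax^{2n}+bx^ny+cy^2+dx^n+ey+f=0.
\end{equation}
For recurrences of higher order with a dominant root, Shorey and Stewart bounded the exponent, and Corvaja and Zannier \cite{CZ1,CZ2} treated each fixed exponent by the Subspace Theorem. Fuchs and Tichy \cite{FT} made the latter step quantitative; see also \cite{BK}. Bennett, Dahmen, Mignotte and Siksek \cite{BDMS}, and later Bennett, Patel and Siksek \cite{BPS}, used Frey curves over totally real fields to find all the shifted powers in particular Lucas sequences.

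We ask how many solutions there can be when the recurrence is allowed to vary. The obstacle is the exponent. For a recurrence of height $H$, linear forms in logarithms bound $n$ by a power of $\log H$ if there is a strongly dominant real root. For a binary recurrence with complex roots one has to work $p$-adically, and the bound is in general a power of $H$. Counting one exponent at a time cannot improve upon these orders of magnitude. We gain an exponential in both cases, by showing that very few of the permitted exponents can occur together.

In this paper a \emph{recurrence} of order $d\ge2$ is a sequence of rational numbers
\begin{equation}\label{rec}
u_k=a_1\alpha_1^k+\cdots+a_d\alpha_d^k\qquad(k\ge0),
\end{equation}
where $\prod(X-\alpha_i)\in\Z[X]$, all $a_i$ and $\alpha_i$ are non-zero, and no $\alpha_i/\alpha_j$ with $i\ne j$ is a root of unity. It has \emph{height at most $H$}, where always $H\ge16$, if the coefficients of $\prod(X-\alpha_i)$ and the numerators and denominators of $u_0,\dots,u_{d-1}$ have absolute value at most $H$. We call it \emph{special} if, for some $q\ge2$, it coincides on an infinite arithmetic progression with the $q$-th power of a linear recurrence sequence of rational numbers. A special recurrence of integers contains infinitely many perfect powers. Here a perfect power is a number $x^n$ with $x\in\Z$ and $n\ge2$.

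\begin{thm}\label{dominant}
Let $0<\delta\le1$. Let \eqref{rec} be a recurrence of height at most $H$ which is not special, and suppose that $|\alpha_i|\le|\alpha_1|^{1-\delta}$ for $2\le i\le d$. Then $u_k$ is a perfect power for at most
$$
c_0\,(\log\log H)^{C}
$$
indices $k\ge c_0\log H/\log|\alpha_1|$. Here $C$ depends only on $d$, and $c_0$ only on $d$ and $\delta$.
\end{thm}

For binary recurrences we need no further hypothesis.

\begin{thm}\label{binary}
There are absolute constants $c_0$ and $C$ such that, for every recurrence of order $2$ and height at most $H$, the term $u_k$ is a perfect power for at most $c_0(\log H)^C$ indices $k$.
\end{thm}

Theorem \ref{dominant} applies to the two families of equations with which we began.

\begin{cor}\label{lucas}
Let $\epsilon>1$ be a real quadratic unit with conjugate $\overline\epsilon$, and put $U_k=(\epsilon^k-\overline\epsilon^{\,k})/(\epsilon-\overline\epsilon)$. Let $a\ne0$ and $c$ be integers, and $H=\max\{16,\epsilon,|a|,|c|\}$. The number of $k\ge0$ for which
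$$
U_k=ax^n+c
$$
is soluble in integers $x$ and $n\ge2$ is $O\big(\log H/\log\epsilon+(\log\log H)^C\big)$, with absolute constants.
\end{cor}

\begin{cor}\label{quaternary}
Let $a,b,c,d,e,f$ be integers of absolute value at most $H$, with
$$
(b^2-4ac)\,(e^2-4cf)\,(4acf+bde-ae^2-cd^2-fb^2)\ne0 .
$$
The integer solutions of \eqref{conic} with $n\ge2$ give at most $H^{o(1)}$ pairs $(x^n,y)$, uniformly as $H\to\infty$.
\end{cor}

One expects that $(\log\log H)^C$ can be replaced by $1$ in Theorem \ref{dominant}, and we do not prove this. Our arguments count the solutions without locating them. They do not apply to recurrences of order at least $3$ without a dominant root.

The new ingredient is Proposition \ref{index}. If $\gamma_1,\dots,\gamma_n$ are multiplicatively independent elements of a number field, the geometry of numbers bounds the index of $\langle\gamma_1,\dots,\gamma_n\rangle$ in its saturation in terms of the product of their heights; compare \cite{LvdP}. We show that each height may be divided by $-\log|\gamma_j-1|$, at a cost per generator which is polynomial in $n$ and logarithmic in the index. The numbers $u_k/a_1\alpha_1^k$ are so close to $1$ that their heights then disappear. Each relation $u_k=y^q$ multiplies the index by $q$, whereas the heights of $a_1$ and $\alpha_1$ are paid for only once.

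The idea of playing several perfect powers against one another is due to Loxton \cite{Lo}, who applied it to short intervals; see also Stewart \cite{St2}. There all the powers have the same size, while ours may have arbitrary sizes. That proximity to $1$ improves bounds for linear forms in logarithms goes back to Shorey \cite{Sh}. Our proof uses Laurent's interpolation determinants \cite{La}, within Waldschmidt's form of Schneider's method in several variables \cite{Wa}. Determinants indexed by weighted simplices also appear in OpenAI's recent work on $\pi$ and in Chudnovsky's on logarithms (see \cite{Ch}). The weights there must be widely separated, and we use no result from those papers.

%------------------------------------------
\section{Recurrence sequences : passage to numbers close to $1$}\label{prelim}
%------------------------------------------

For a place $w$ of a number field $K$, let $|\cdot|_w$ extend the usual or a $p$-adic absolute value of $\Q$, and put $n_w=[K_w:\Q_w]/[K:\Q]$. If $F$ is a finitely supported function on the places, we write $\int F=\sum_wn_wF(w)$. Let $\chi(w)$ be $1$ for archimedean $w$ and $0$ otherwise, so that $\int\chi=1$. For $x\in K^*$, the absolute logarithmic height $\hgt(x)$ satisfies
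$$
\hgt(x)=\int\log^+|x|_w=\int\log^+|x|_w^{-1},\qquad \int\big|\log|x|_w\big|=2\hgt(x).
$$

We use the following bound for zero multiplicities \cite[Theorem 1.2]{ESS}.

\begin{thm}\label{ESS} (Evertse, Schlickewei and Schmidt)
For each $n$ there is an integer $N_0(n)\ge1$ with the following property. If $\beta_1,\dots,\beta_n\in\C^*$, no $\beta_i/\beta_j$ with $i\ne j$ is a root of unity, and $e_1,\dots,e_n\in\C$ are not all zero, then $\sum e_i\beta_i^k=0$ for at most $N_0(n)$ integers $k$.
\end{thm}

Given a recurrence \eqref{rec} of height at most $H$, put
$$
K=\Q(\alpha_1,\dots,\alpha_d),\qquad K_0=\Q(\alpha_1),\qquad h=\log H,\qquad \ell=\log\max_i|\alpha_i|,
$$
$$
t_i=\frac{\alpha_i}{\alpha_1},\qquad b_i=\frac{a_i}{a_1},\qquad x_k=\frac{u_k}{a_1\alpha_1^k}=\sum_{i=1}^db_it_i^k .
$$
Since the $u_k$ are rational, $a_i\in\Q(\alpha_i)$ and $x_k\in K_0$. With implied constants depending only on $d$, we have $1\ll\ell\ll h$, and $\hgt(a_i)\ll h$ by Cramer's rule. As the $\alpha_i$ are algebraic integers, $\hgt(\alpha_i)$ and $\hgt(t_i)$ are at most $\ell$.

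We say that $\alpha_1$ is \emph{$\delta$-dominant} at a place $v$ of $K$, where $0<\delta\le1$, if
$$
|t_i|_v\le e^{-\delta\ell}\qquad(2\le i\le d).
$$
The restriction of $v$ to $K_0$ is then real or finite.

\begin{lem}\label{near}
Suppose that $\alpha_1$ is $\delta$-dominant at $v$, and that $k\ge c_1h/(\delta\ell)$, where $c_1=c_1(d)$ is large enough. Then
$$
|x_k-1|_v\le\sum_{i\ge2}|b_it_i^k|_v\le e^{-\delta\ell k/2}\qquad\text{and}\qquad\hgt(x_k)\ll\ell k .
$$
Apart from at most $N_0(d)$ values of $k$, we also have $\hgt(x_k)\gg\delta\ell k$.
\end{lem}

\begin{proof}
The first assertions follow from $\hgt(b_i)\ll h$ and $\log|b_i|_v\ll h$. By Theorem \ref{ESS}, $x_k=1$ for at most $N_0(d)$ indices. For the others, $\hgt(x_k)\ge\hgt(x_k-1)-\log2\ge n_v\delta\ell k/2-\log2$.
\end{proof}

%------------------------------------------
\section{Linear forms in logarithms : a bound for an index}\label{secindex}
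%------------------------------------------

In this section $K$ is any number field, of degree $D$, and $v$ is a real or finite place of $K$. Put $P=1$ if $v$ is real and $P=p$ if $v$ lies above the prime $p$. Let $\gamma_1,\dots,\gamma_n\in K^*$ be multiplicatively independent, and units at $v$ if $v$ is finite. Let $\Gamma$ be the group generated by them and by the roots of unity in $K$. Its saturation $\widehat\Gamma$ consists of the elements of $K^*$ having a positive power in $\Gamma$. The index $N=[\widehat\Gamma:\Gamma]$ is finite, by the $S$-unit theorem.

\begin{prop}\label{index}
Put $A_j=\max\{1,\hgt(\gamma_j)\}$ and $E_j=\max\{1,-\log|\gamma_j-1|_v\}$. Then
$$
N\le P^{3D}\big(10^6D^4n^5\log2N\big)^{n+1}\prod_{j=1}^n\frac{A_j}{E_j}.
$$
\end{prop}

Let $\Omega$ be $\C$ or $\C_p$ according as $v$ is real or finite, and embed $K$ in $\Omega$ by means of $v$. We need the following case, without multiplicities, of \cite[Th\'eor\`eme 2.1]{Ph}.

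\begin{thm}\label{zero} (Philippon)
Let $G=\G_a^\nu\times\G_m$, and let $\mathcal S\subset G(\Omega)$ be a finite set containing the identity. Suppose that a non-zero polynomial, of degree at most $D_j\ge1$ in the $j$-th additive variable and at most $S\ge1$ in the multiplicative one, vanishes at all sums of $\nu+1$ elements of $\mathcal S$. Then there is a connected algebraic subgroup $G'\ne G$ with
$$
\#(\mathcal S\bmod G')\cdot\mathcal H(G')\le\mathcal H(G),
$$
where $\mathcal H$ is the degree of the closure in $(\mathbb P^1)^{\nu+1}$ with respect to $\mathcal O(D_1,\dots,D_\nu,S)$.
\end{thm}

The connected subgroups of $G$ are $V'\times\{1\}$ and $V'\times\G_m$, for linear subspaces $V'$. If $\dim V'=\nu'$, then
\begin{equation}\label{degree}
\mathcal H(V'\times\G_m)=(\nu'+1)!\,S\sum_{I'}\prod_{j\in I'}D_j,
\end{equation}
the sum being over the sets $I'$ for which the projection $V'\to\Omega^{I'}$ is an isomorphism.

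\subsection{The lattice and the parameters}

For $x\in\widehat\Gamma$, define $\lambda(x)\in N^{-1}\Z^n$ by requiring that $x^N/\prod\gamma_j^{N\lambda_j}$ be a root of unity. The lattice $\lambda(\widehat\Gamma)$ contains $\Z^n$ with index $N$. Let $\Gamma'\subset\widehat\Gamma$ consist of the positive elements if $v$ is real, and of the elements with $|x-1|_v\le p^{-3}$ if $v$ is finite. This group is torsion-free, so $\lambda$ maps it isomorphically onto a lattice $\Lambda$. The covolume of $\Lambda$ is at most $P^{3D}/N$. Write $Y:\Lambda\to\Gamma'$ for the inverse map. Then
$$
\log Y(\lambda)=\lambda_1l_1+\cdots+\lambda_nl_n ,
$$
where $l_j=\log|\gamma_j|$ in the real case and $l_j$ is the $p$-adic logarithm of $\gamma_j$ in the finite case.

Put
$$
c=100D^2,\qquad\sigma=\lceil cn\log2N\rceil,\qquad S=6\sigma,\qquad\mathcal T=\{j:E_j\ge\sigma\}.
$$
Give the coordinate $X_j$ of $\Omega^n$ the weight $\tau_j=\lfloor E_j\rfloor$ if $j\in\mathcal T$, and $\tau_j=\sigma$ otherwise. Thus $\tau_j\ge\max\{\sigma,E_j/2\}$ for all $j$, and $|l_j|_v\le2e^{-\tau_j}$ for $j\in\mathcal T$. Let $U$ be a large multiple of all the $\tau_j$, and put
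$$
W=\frac Un,\qquad L_j=\frac{U}{cn^3SA_j},\qquad\Sigma=\{\lambda\in\Lambda:|\lambda_j|<L_j\text{ for all }j\}.
$$
Terms $o(1)$ refer to $U\to\infty$, with the $\gamma_j$ fixed.

\subsection{The choice of a subspace}

For a linear subspace $V\subset\Omega^n$, define
$$
\rho(V)=\sum_{\lambda\in\Lambda\cap V}\omega(\lambda),\quad\text{where}\quad\omega(\lambda)=\prod_j\max\Big\{0,1-\frac{|\lambda_j|}{L_j}\Big\}.
$$
Define also $\vartheta(V)=\max_I\prod_{j\in I}(U/\tau_j)$, where $I$ runs over the sets for which the $X_j$, $j\in I$, restrict to a basis of the dual of $V$.

\begin{lem}\label{fejer}
We have $\rho(\Omega^n)\ge NP^{-3D}\prod L_j$. If $V'\subset V$, then $\Sigma\cap V$ has at least $\rho(V)/\rho(V')$ classes modulo $V'$.
\end{lem}

\begin{proof}
Let $\psi$ be the indicator function of $\prod[0,L_j)$. For a subgroup $\Lambda'$ of $\Lambda$, put $\Psi(y)=\sum_{\mu\in\Lambda'}\psi(y+\mu)$. Then
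$$
\sum_{\mu\in\Lambda'}\omega(x+\mu)=\frac1{\prod L_j}\int_{\R^n/\Lambda'}\Psi(y)\Psi(y+x)\,dy .
$$
By Cauchy--Schwarz this is largest at $x=0$. With $\Lambda'=\Lambda\cap V'$, each class therefore contributes at most $\rho(V')$ to $\rho(V)$. With $\Lambda'=\Lambda$ and $x=0$, Cauchy--Schwarz shows that the integral is at least $(\prod L_j)^2$ divided by the covolume of $\Lambda$.
\end{proof}

We shall prove that, for large $U$, every subspace $V$ satisfies
\begin{equation}\label{goal}
\rho(V)\le S\,(2n)^{\dim V}\vartheta(V).
\end{equation}
For $V=\Omega^n$, this and Lemma \ref{fejer} give $N\le P^{3D}S(4cn^4S)^n\prod A_j/E_j$. Proposition \ref{index} follows, because $S\le12cn\log2N$.

Suppose then that \eqref{goal} fails, and choose an offending $V$ of least dimension $\nu$. Clearly $\nu\ge1$. Fix a set $I$ attaining the maximum in $\vartheta(V)$. On $V$, each $X_j$ is a linear combination of those $X_i$, $i\in I$, with $\tau_i\le\tau_j$, since otherwise an exchange would improve $I$. It follows, again by exchange, that for $V'\subset V$ the maximum in $\vartheta(V')$ is attained at a subset of $I$.

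\subsection{A matrix of full rank}

Consider the matrix $\mathcal M$ with entries
$$
\Delta_\kappa(\lambda)\,Y(\lambda)^s\in K,\qquad\text{where}\quad\Delta_\kappa(\lambda)=\prod_{j\in I}\binom{N\lambda_j}{\kappa_j}\in\Z .
$$
The rows are indexed by the pairs $(\kappa,s)$ with $\kappa\in\Z_{\ge0}^I$, $\sum\tau_j\kappa_j\le U$ and $0\le s<S$. The columns are indexed by the $\lambda\in\Lambda\cap V$ with $|\lambda_j|\le2nL_j$ for all $j$. The number of rows is
\begin{equation}\label{rows}
R=(6+o(1))\,\sigma\vartheta(V)/\nu!,
\end{equation}
uniformly in $V$, as there are only finitely many possible sets $I$.

\begin{lem}
The matrix $\mathcal M$ has rank $R$.
\end{lem}

\begin{proof}
Identify $V$ with $\Omega^I$, and let $\mathcal S=\{(\lambda,Y(\lambda)):\lambda\in\Sigma\cap V\}$. Since $\nu+1\le2n$, a relation between the rows gives a polynomial as in Theorem \ref{zero}, with $D_j=U/\tau_j$. Let $G'$ be the resulting subgroup. Note that $\mathcal H(G)=(\nu+1)!\,S\vartheta(V)$.

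If $G'=V'\times\{1\}$, the points of $\mathcal S$ are distinct modulo $G'$, because $Y$ is injective. Their number is at least $\rho(V)>S(2n)^\nu\vartheta(V)\ge\mathcal H(G)$, a contradiction.

If $G'=V'\times\G_m$, then $\nu'=\dim V'<\nu$, so $V'$ satisfies \eqref{goal}. By Lemma \ref{fejer} and \eqref{degree},
$$
\#(\mathcal S\bmod G')\ge\frac{\rho(V)}{\rho(V')}>(2n)^{\nu-\nu'}\frac{\vartheta(V)}{\vartheta(V')}\ge\frac{\mathcal H(G)}{\mathcal H(G')},
$$
which is also a contradiction.
\end{proof}

\subsection{Approximation by a matrix of small rank}

Every column satisfies
\begin{equation}\label{size}
S\sum_j|\lambda_j|A_j\le2nS\sum_jL_jA_j=2W/c .
\end{equation}
For integers $x$ and $i\ge0$ we have $|\binom xi|\le\binom{|x|+i}{i}\le N^i(1+1/N)^{|x|+i}\le(2N)^ie^{|x|/N}$. As $\sum\kappa_j\le U/\sigma$, this gives
\begin{equation}\label{binom}
|\Delta_\kappa(\lambda)|\le e^{3W/c}.
\end{equation}

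Let $f=\sum_{j\notin\mathcal T}l_jX_j$, and give this linear form the weight $1$. Expand
\begin{equation}\label{taylor}
Y(\lambda)^s=\sum_{\mathbf i}\frac{(sf(\lambda))^{i_0}}{i_0!}\prod_{j\in\mathcal T}\frac{(s\lambda_jl_j)^{i_j}}{i_j!},\qquad\|\mathbf i\|=i_0+\sum_{j\in\mathcal T}\tau_ji_j .
\end{equation}
We claim that the terms with $\|\mathbf i\|>W$ have a sum of absolute value at most $e^{-W/2}$ at $v$. In the real case $|l_j|\le DA_j$, so by \eqref{size} this sum is at most
$$
e^{-W}\exp\Big(eS|f(\lambda)|+2S\sum_{j\in\mathcal T}|\lambda_j|\Big)\le e^{-W+6DW/c}\le e^{-W/2}.
$$
In the finite case, for $j\in\mathcal T$ we have $|\lambda_jl_j|_v\le2Ne^{-\tau_j}\le\frac12e^{-\tau_j/2}\le\frac18$. Also $|\log Y(\lambda)|_v\le\frac18$, and hence $|f(\lambda)|_v\le\frac18$. Since $|i!|_v\ge2^{-i}$, the expansion \eqref{taylor} is valid and its general term is at most $e^{-\|\mathbf i\|/2}$. This proves the claim.

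Keeping only the terms with $\|\mathbf i\|\le W$ gives a decomposition $\mathcal M=\mathcal M_0+\mathcal M_1$ over $\Omega$. By \eqref{size} and \eqref{binom}, the entries of $\mathcal M_1$ have absolute value at most $e^{3W/c-W/2}$, and those of $\mathcal M_0$ at most $2e^{(3+2D)W/c}$.

\begin{lem}
For large $U$, the rank of $\mathcal M_0$ is less than $R/2$.
\end{lem}

\begin{proof}
Each row of $\mathcal M_0$ is given by a polynomial in $f,X_1,\dots,X_n$ of weighted degree at most $U+W$. From these $n+1$ forms choose a basis of the dual of $V$ with the least product of weights. By the exchange argument used above, every such polynomial agrees on $V$ with a polynomial in the chosen forms, still of weighted degree at most $U+W$.

If $f$ belongs to this basis, it can be exchanged for some $X_j$ with $j\notin\mathcal T$, which has weight $\sigma$. In any case the product of the weights is therefore at least $\sigma^{-1}\prod_{j\in I}\tau_j$. So the rank is at most
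$$
(1+o(1))\Big(1+\frac1n\Big)^{\nu}\frac{\sigma\vartheta(V)}{\nu!}\le(e+o(1))\frac{\sigma\vartheta(V)}{\nu!}.
$$
Now compare with \eqref{rows}.
\end{proof}

Let $\mathcal D\in K^*$ be a non-zero minor of $\mathcal M$ of order $R$. Expand it by multilinearity in the rows. Each non-zero term takes more than $R/2$ rows from $\mathcal M_1$, so
$$
R^{-1}\log|\mathcal D|_v\le\log4R+(3+2D)W/c-W/4 .
$$
At any other place $w$ we have $\log|Y(\lambda)|_w=\sum\lambda_j\log|\gamma_j|_w$, and thus
$$
R^{-1}\log|\mathcal D|_w\le\chi(w)(\log R+3W/c)+2nS\sum_jL_j\big|\log|\gamma_j|_w\big| .
$$
By the product formula, \eqref{size} and $n_v\ge1/D$,
$$
0\le2\log4R+\frac{(10+2D)W}{100D^2}-\frac W{4D}.
$$
This is false for large $U$, since $\log R=O(\log U)$. Hence \eqref{goal} holds, and Proposition \ref{index} is proved.

%------------------------------------------
\section{Handling the large exponents}
%------------------------------------------

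We return to the notation of Section \ref{prelim}. Implied constants in this section depend only on $d$.

\begin{prop}\label{large}
Suppose that $\alpha_1$ is $\delta$-dominant at $v$. Let $P=1$ if $v$ is archimedean and $P=p$ if $v$ lies above $p$, and put $Z=\delta^{-1}\log(3Ph)$. There are $c_2$ and $C$, depending only on $d$, such that at most $c_2Z^C$ indices $k\ge c_1h/(\delta\ell)$ satisfy
$$
u_k=y^q\qquad\text{for some $y\in\Q$ and some integer }q\ge c_2Z^7 .
$$
\end{prop}

Let $\mathcal K$ be the set of these indices, with the exceptions in Lemma \ref{near} removed, and put $m=\lceil\log(3Ph)\rceil\ge3$. We first bound the rank of the group generated by the $x_k$ with $k\in\mathcal K$. We then show that both widely spaced and closely spaced indices force this rank to be large. Proposition \ref{index} is always applied in the field $K_0$. By Lemma \ref{near}, the quotient $A/E$ attached to each $x_k$ is $O(1/\delta)$.

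\subsection{The rank}

\begin{lem}\label{rank}
If $c_2$ is large enough, any $m+2$ of the numbers $x_k$, $k\in\mathcal K$, are multiplicatively dependent.
\end{lem}

\begin{proof}
If $v$ is archimedean, let $\varphi$ be the identity on $K_0^*$. Otherwise let $\ord$ be the normalized valuation of $K_0$ at $v$, and put $\varphi(x)=x^{\ord p}p^{-\ord x}$. This is a homomorphism into the units at $v$, and $\hgt(\varphi(x))\ll\hgt(x)$. In both cases $\varphi(x_k)$ is a fixed positive power of $x_k$, and $|\varphi(x_k)-1|_v\le|x_k-1|_v$.

Suppose that $m+2$ of the $x_k$ are independent. Choose a maximal independent subset of $\{\varphi(a_1),\varphi(\alpha_1)\}$. We can adjoin $m$ numbers $\varphi(x_{k_1}),\dots,\varphi(x_{k_m})$ to it and retain independence. Let $N$ be the index attached to this system. If $u_{k_i}=y_i^{q_i}$, then
$$
\varphi(y_i)^{q_i}=\varphi(a_1)\varphi(\alpha_1)^{k_i}\varphi(x_{k_i}).
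$$
So $\varphi(y_i)$ lies in the saturation. Its coordinate at $\varphi(x_{k_i})$ is $1/q_i$, and its coordinate at $\varphi(x_{k_j})$ is $0$ for $j\ne i$. Therefore $N\ge q_1\cdots q_m$, and $X=N^{1/m}\ge c_2Z^7$.

On the other hand, Proposition \ref{index} gives
$$
N\le P^{3d}\cdot O(m^5\log2N)^{m+3}\cdot O(h)^2\cdot O(1/\delta)^m .
$$
Take $m$-th roots, noting that $P^{1/m}$ and $h^{1/m}$ are at most $e$. We obtain $X\ll\delta^{-1}m^6(\log2X)^2$, so that $X\ll Z^7$. This is a contradiction for large $c_2$.
\end{proof}

\subsection{Distant indices}

\begin{lem}\label{far}
The set $\mathcal K$ lies in at most $m+1$ intervals $[k,Bk]$, where $\log B\ll Z^2$.
\end{lem}

\begin{proof}
It suffices to show that any $k_1<\dots<k_{m+2}$ in $\mathcal K$ include two consecutive terms with ratio at most $\exp(O(Z^2))$. By Lemma \ref{rank}, there is a least $j$ such that $x_{k_1},\dots,x_{k_j}$ are dependent. We have $j\ge2$, since $\hgt(x_{k_1})>0$. Let $\prod_{i\le j}x_{k_i}^{e_i}$ be a root of unity, with coprime integers $e_i$. Then $e_j\ne0$, and every such relation is an integer multiple of this one.

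Suppose that $e_i\ne0$. The $j-1$ numbers other than $x_{k_i}$ are then independent. If $\Gamma$ is the corresponding group, $x_{k_i}$ has order $|e_i|$ in $\widehat\Gamma/\Gamma$. Thus $|e_i|\le N$, where
$$
N\le P^{3d}\cdot O(m^5\log2N)^{m+2}\cdot O(1/\delta)^{m+1}
$$
by Proposition \ref{index}. This gives $\log|e_i|\ll Z^2$. Finally, by Lemma \ref{near},
$$
\delta\ell k_j\ll\hgt(x_{k_j})\le\sum_{i<j}|e_i|\hgt(x_{k_i})\le\exp(O(Z^2))\,\ell k_{j-1},
$$
as required.
\end{proof}

\subsection{Nearby indices}

\begin{lem}\label{close}
Put $N_0=N_0(d)$, $M=2N_0(m+2)+2$ and $\kappa=c_3\delta M^{-N_0-1}$, where $c_3=c_3(d)>0$ is small enough. If $k\in\mathcal K$ and $k\ge1/\kappa$, then $[k,(1+\kappa)k]$ contains fewer than $M$ elements of $\mathcal K$.
\end{lem}

\begin{proof}
Suppose that it contains $k_1,\dots,k_M$. Define functions on the places of $K$ by
$$
F_0(w)=\log\max_i|b_it_i^k|_w,\qquad F_j(w)=F_0(w)-\log|x_{k_j}|_w\quad(1\le j\le M).
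$$
By the product formula they all have the same integral $\mu$. Since $b_1t_1^k=1$, Lemma \ref{near} gives $\mu\ge\hgt(b_2t_2^k)\gg\delta\ell k$. We have
\begin{equation}\label{system}
x_{k_j}=\sum_it_i^{k_j-k}\cdot b_it_i^k .
\end{equation}
Hence $F_j\ge-\eta_0$, where $\eta_0(w)=\kappa k\sum_i\log^+|t_i|_w+\chi(w)\log d$. Note that $\int\eta_0\ll\kappa\ell k$.

Let $J$ be a set of $N_0+1$ of the indices $j$. By Theorem \ref{ESS}, the vectors $(t_i^{k_j-k})_i$ with $j\in J$ lie in no hyperplane. We can therefore solve $d$ of the equations \eqref{system} with $j\in J$ for the $b_it_i^k$, with coefficients of height $O(\kappa\ell k)$. It follows that $\min_{j\in J}F_j\le\eta_J$ for some function $\eta_J\ge0$ with $\int\eta_J\ll\kappa\ell k$. For small $c_3$ we thus have
\begin{equation}\label{mass}
\mu\le\int|F_j|\le2\mu,\qquad\int\min_{j\in J}|F_j|\le\int(\eta_0+\eta_J)\le\mu M^{-N_0-1}.
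\end{equation}

By Lemma \ref{rank}, $F_1,\dots,F_M$ span a real vector space of dimension at most $m+2$. Choose among them a basis of maximal volume. By Cramer's rule, all their coordinates in this basis lie in $[-1,1]$. Hence $|F_j|\le F^*$ for every $j$, where $F^*$ is the sum of the absolute values of the basis functions.

At each place, bound the $N_0$ largest of the $|F_j|$ by $F^*$. Each remaining one is the minimum over the set formed by itself and these $N_0$. So
$$
\sum_j|F_j|\le N_0F^*+\sum_J\min_{j\in J}|F_j| .
$$
Integrating and using \eqref{mass}, we find $M\mu\le2N_0(m+2)\mu+\mu$, contrary to the choice of $M$.
\end{proof}

Lemmas \ref{far} and \ref{close} give $\#\mathcal K\ll\kappa^{-1}+mM\kappa^{-1}Z^2$, which is bounded by a fixed power of $Z$. This proves Proposition \ref{large}.

%------------------------------------------
\section{Handling the small exponents}
%------------------------------------------

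What remains is to count the $q$-th powers for one $q$ at a time, with polynomial dependence on $q$. We must avoid any exponential dependence on the number of primes dividing the roots.

\subsection{Recurrences with a dominant real root}

Implied constants in this subsection depend only on $d$ and $\delta$.

\begin{prop}\label{smalldom}
Under the hypotheses of Theorem \ref{dominant}, there is $c_4=c_4(d,\delta)$ such that, for each $q\ge2$, only $O(q(\log2q)^2)$ indices $k\ge c_4h/\ell$ satisfy $u_k=y^q$ with $y\in\Z$.
\end{prop}

We combine the binomial expansion of \cite{CZ1,CZ2} with the following parametric Subspace Theorem \cite[Theorem 2.1]{EF}. Write $\|\cdot\|_w=|\cdot|_w^{n_w}$.

\begin{thm}\label{EF} (Evertse and Ferretti)
Let $L$ be a number field, $n\ge2$ and $0<\delta'\le1$. For each place $w$ of $L$, let $\mathcal L_{1w},\dots,\mathcal L_{nw}$ be linear forms over $L$ in $n$ variables, of determinant $1$, with $R$ distinct forms in all. Put $H_{\mathcal L}=\prod_w\max\|\det\|_w$, the maximum being over all sets of $n$ of these $R$ forms. Let $c_{iw}$ be real numbers, almost all zero, with $\sum_ic_{iw}=0$ for each $w$ and $\sum_w\max_ic_{iw}\le1$. Then the points $\mathbf x\in L^n$ satisfying
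$$
\prod_w\max_i\|\mathcal L_{iw}(\mathbf x)\|_wQ^{-c_{iw}}\le Q^{-\delta'}
$$
for some $Q\ge\max\{H_{\mathcal L}^{1/R},n^{1/\delta'}\}$ lie in a union of at most
$$
10^62^{2n}n^{10}\delta'^{-3}\log(3R/\delta')\log(\delta'^{-1}\log3R)
$$
proper subspaces.
\end{thm}

\begin{proof}[Proof of Proposition \ref{smalldom}]
Write $\alpha=\alpha_1$ and $D=[K:\Q]$. Then $\ell=\log|\alpha|$, and $\alpha$ is $\delta$-dominant at the place $v$ given by $K\subset\C$. Let $g$ be the number of roots of unity in $K$. Fix $r$ with $0\le r<qg$, and consider the solutions with $k=qj+r$ and $g\mid j$. We show that there are $O((\log2q)^2)$ of them.

Put $\xi=y/\alpha^j$. Then $\xi=\theta x_k^{1/q}$, where $\theta$ is a real $q$-th root of $a_1\alpha^r$. Changing the sign of $y$ if $q$ is even, we may suppose that $\theta$ does not depend on $k$. Note that $\hgt(\theta)\ll h$ and $\log|\theta|\ll h$.

Let $J=1$ if $q\ge2D/\delta$, and $J=\lceil2D/\delta\rceil$ otherwise. Choose representatives, modulo roots of unity, for the products of fewer than $J$ of the $t_i$ (repetitions allowed). Call this set $\mathcal N$, and suppose $1\in\mathcal N$. Since $k\equiv r\pmod g$, we can write
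$$
T_k:=\sum_{i<J}\binom{1/q}{i}(x_k-1)^i=\sum_{\mu\in\mathcal N}f_\mu\mu^k,
$$
with $f_\mu\in K$ independent of $k$ and of height $O(h)$. Moreover
\begin{equation}\label{approx}
\log|\xi-\theta T_k|\le-\delta J\ell k+O(h).
\end{equation}

Let $L=K(\theta,e^{2\pi\sqrt{-1}/q})$, a Galois extension of $K$. Each place $w\mid v$ of $L$ is given by some $\sigma_w\in\Gal(L/K)$, and we put $\theta_w=\sigma_w^{-1}\theta$. Take $n=1+\#\mathcal N$ and $\mathbf x=(\xi,(\mu^k)_{\mu\in\mathcal N})\in K^n$. Use the coordinate forms $X_0,X_\mu$ at every place, except that for $w\mid v$ we replace $X_0$ by $X_0-\theta_w\sum f_\mu X_\mu$. Then $R\le n+q$ and $\log H_{\mathcal L}\ll Rh$.

Since $y$ is an integer with $\log|y|\le\ell k/q+O(h)$, it follows from \eqref{approx} that
$$
\log\|\mathcal L_{iw}(\mathbf x)\|_w\le k\beta_{iw}+\eta_w,\qquad\eta_w\ge0,\qquad\sum_w\eta_w\ll h,
$$
where
$$
\beta_{\mu w}=n_w\log|\mu|_w,\qquad\beta_{0w}=n_w\Big(\frac{\chi(w)\ell-\log|\alpha|_w}{q}-\delta J\ell\cdot\mathbf 1_{w\mid v}\Big).
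$$
These exponents do not depend on $k$. By the product formula and the choice of $J$,
$$
\sum_{i,w}\beta_{iw}\le\frac\ell q-\frac{\delta J\ell}D\le-\frac{\delta\ell}{2D}.
$$
Choose $c_5=c_5(d,\delta)\ge1$ with $2\sum|\beta_{iw}|\le c_5\ell$, and put
$$
c_{iw}=\frac1{c_5\ell}\Big(\beta_{iw}-\frac1n\sum_{i'}\beta_{i'w}\Big),\qquad Q=e^{c_5\ell k},\qquad\delta'=\frac{\delta}{4Dnc_5}.
$$
The product in Theorem \ref{EF} is at most $e^{O(h)}Q^{-2\delta'}$. If $c_4$ is large, all the hypotheses of that theorem hold. So the points $\mathbf x$ lie in $O((\log2q)^2)$ proper subspaces. As $\mathbf x\in K^n$, we may take these to be hyperplanes defined over $K$.

It remains to show that each hyperplane accounts for $O(1)$ solutions. If its equation does not involve $X_0$, this follows from Theorem \ref{ESS}. If it does and $J=1$, then $\xi$ and hence $x_k$ is constant, and Theorem \ref{ESS} applies again.

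In the remaining case $q$ is bounded. Writing $j=gi$, we have $y=V(i)$, where $V$ is a power sum over $K$ with $O(1)$ terms, whose roots are $g$-th powers in $K^*$. Each solution gives a common zero of
$$
V(i)^q-u_{qgi+r}\qquad\text{and}\qquad V^\sigma(i)-V(i)\quad(\sigma\in\Gal(K/\Q)),
$$
where $\sigma$ acts on the coefficients and roots of $V$. These are power sums of the same kind. Two distinct $g$-th powers in $K^*$ never have a root of unity as their ratio. So if one of these power sums is not identically zero, Theorem \ref{ESS} gives $O(1)$ solutions. If all of them vanish identically, then $V$ takes rational values and the recurrence is special, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dominant}]
Apply Proposition \ref{large} at the archimedean place $v$ above, for which $Z\ll\log\log H$. Then sum the bound of Proposition \ref{smalldom} over $q<c_2Z^7$.
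\end{proof}

\subsection{Arbitrary binary recurrences}

In this subsection all constants are absolute.

\begin{prop}\label{smallbin}
Let $d=2$ and $q\ge2$. Then $u_k$ is the $q$-th power of a rational number for $O((qh)^C)$ indices $k$.
\end{prop}

Here no single place need be dominant enough, so we use all the places at which $|t_2|_w\ne1$. At about half of them a solution selects a $q$-th root of unity. There are exponentially many possible selections, and we cannot afford to treat them separately. We instead run Roth's argument with targets that depend on the solutions at hand. The tools are Lemmas 6.3.4, 6.3.5 and 6.3.7 of \cite{BG}. The index of a polynomial at a point is the least value of $\sum j_i/d_i$ over its non-zero Taylor coefficients there, and its height is the projective height of its coefficients.

\begin{lem}\label{roth}
Let $L$ be a number field and $0<\varepsilon<1/2$.
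\begin{enumerate}
\item[(i)] Consider at most $\frac12e^{6m\varepsilon^2}$ points of $L^m$, with coordinates of height at most $h_0$. If $d_1,\dots,d_m$ are large enough, there is a non-zero $F\in L[X_1,\dots,X_m]$ with partial degrees at most $d_i$, index at least $(\frac12-\varepsilon)m$ at each of the points, and $\hgt(F)\le(h_0+1)\sum d_i$.
\item[(ii)] (Roth) Let $F\ne0$ have partial degrees at most $d_i$, and let $0<\sigma\le1/2$. If $d_{i+1}\le\sigma d_i$ for $i<m$ and $d_i\hgt(\xi_i)\ge\sigma^{-1}(\hgt(F)+4md_1)$ for all $i$, then the index of $F$ at $(\xi_1,\dots,\xi_m)$ is at most $2m\sigma^{1/2^{m-1}}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{smallbin}]
Write $t=t_2$, $b=b_2$ and $\ell_0=\hgt(t)$. Then $x_k=1+bt^k$ and $1\ll\ell_0\ll h$. At most one $u_k$ is zero. Fix $r$ with $0\le r<q$, and consider the solutions of $u_k=y^q\ne0$ with $k=qj+r$, choosing one $y$ for each $k$. Fix $\theta$ with $\theta^q=1/(a_1\alpha_1^r)$, and put $\xi_k=\alpha_1^j/y$. Then $\hgt(\theta)\ll h$ and
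\begin{equation}\label{xi}
(\xi_k/\theta)^q=1/x_k,\qquad\hgt(\xi_k)=k\ell_0/q+O(h).
\end{equation}
In particular the $\xi_k$ are distinct.

Let $L$ be generated over $K$ by $\theta$ and the $q$-th roots of unity. Let $\mathcal S_-$ and $\mathcal S_+$ be the sets of places of $L$ with $|t|_w<1$ and $|t|_w>1$, and put $s=\#\mathcal S_-$. These places are archimedean or divide $\alpha_1\alpha_2$, so $1\le s\ll q^2h$. The function $g(w)=\big|\log|t|_w\big|$ has integral $\ell_0$ over each of $\mathcal S_-$ and $\mathcal S_+$. Put
$$
\eta(w)=\big|\log|b|_w\big|+\big|\log|\theta|_w\big|+\big|\log|q|_w\big|+q\chi(w)\log2,
$$
so that $\int\eta\ll h+q$. We claim that, for suitable $q$-th roots of unity $\zeta_{k,w}$,
\begin{equation}\label{local}
\begin{aligned}
\log^+|\xi_k-\zeta_{k,w}\theta|_w^{-1}&\ge kg(w)-\eta(w)&&(w\in\mathcal S_-),\\
\log^+|\xi_k|_w^{-1}&\ge kg(w)/q-\eta(w)&&(w\in\mathcal S_+).
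\end{aligned}
\end{equation}
The first inequality is trivial unless $|bt^k|_w<2^{-\chi(w)}$. In that case $|(\xi_k/\theta)^q-1|_w\le2^{\chi(w)}|bt^k|_w$. Let $\zeta$ be the $q$-th root of unity nearest to $\xi_k/\theta$. Every other one, $\zeta'$, is at distance at least $2^{-\chi(w)}|\zeta-\zeta'|_w$ from $\xi_k/\theta$, and $\prod_{\zeta'}|\zeta-\zeta'|_w=|q|_w$. Hence $|\xi_k/\theta-\zeta|_w\le2^{q\chi(w)}|bt^k|_w/|q|_w$, as required. The second inequality is trivial unless $|bt^k|_w>2^{\chi(w)}$, and then it follows from $|x_k|_w\ge2^{-\chi(w)}|bt^k|_w$.

\smallskip
\emph{Nearby indices.} Put $\kappa=1/(4sq)$ and $k_0=c_6q(h+q)/\kappa$, with $c_6$ large. We show that $[k^*,(1+\kappa)k^*]$ contains at most $4sq$ solutions if $k^*\ge k_0$.

Give $w\in\mathcal S_-$ the mass $\pi_w=n_wg(w)/\ell_0$, so that the total mass is $1$. For two solutions $k<k'$ in the interval, let $\pi$ be the mass of the places where $\zeta_{k,w}=\zeta_{k',w}$. By \eqref{xi} and \eqref{local},
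$$
(\pi+1/q)k\ell_0-O(h+q)\le\hgt(\xi_k-\xi_{k'})\le(2+\kappa)k\ell_0/q+O(h).
$$
Thus $\pi\le(1+2\kappa)/q$. Attach to $k$ the unit vector in $\R^{sq}$ whose coordinate at $(w,\zeta)$ is
$$
\sqrt{\pi_w/(1-1/q)}\,\big(\mathbf 1_{\zeta=\zeta_{k,w}}-1/q\big).
$$
The vectors of $k$ and $k'$ have inner product $(\pi-1/q)/(1-1/q)\le2\kappa$. Let $(G_{ij})$ be the Gram matrix of $M$ such vectors. It is positive semidefinite, of trace $M$ and rank at most $sq$. So $\sum G_{ij}\ge0$ and $\sum G_{ij}^2\ge M^2/(sq)$. In the following sum the off-diagonal terms are at most $0$, and so
$$
2M\ge\sum_{i,j}(G_{ij}-2\kappa)(G_{ij}+1)\ge\frac{M^2}{sq}-2\kappa M^2=\frac{M^2}{2sq}.
$$
This gives $M\le4sq$.

\smallskip
\emph{Distant indices.} Take $\varepsilon=1/100$, let $m$ be least with $s+1\le\frac12e^{6m\varepsilon^2}$, and put $\sigma=(\varepsilon/2)^{2^{m-1}}$. Then $m\ll\log2s$, so $\log(1/\sigma)\ll s^C$. Suppose that there are solutions $k_1,\dots,k_m$ with $k_i\ge k_{i-1}/\sigma$ for $1\le i\le m$, where $k_0$ is as above.

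Let $T$ be a large multiple of all of $k_1,\dots,k_m$, and put $d_i=T/k_i$. Then $\sum d_i\le2d_1$. Apply Lemma \ref{roth}(i) to the origin and the $s$ points $(\zeta_{k_1,w}\theta,\dots,\zeta_{k_m,w}\theta)$. We obtain $F$ with $\hgt(F)\ll hd_1$. By \eqref{xi}, $d_i\hgt(\xi_{k_i})\gg T/q=d_1k_1/q$. So, for large $c_6$, Lemma \ref{roth}(ii) shows that the index of $F$ at $\boldsymbol\xi=(\xi_{k_1},\dots,\xi_{k_m})$ is at most $\varepsilon m$. Some divided derivative $F_1$ of $F$ therefore has $F_1(\boldsymbol\xi)\ne0$ and index at least $0.48m$ at all $s+1$ points.

Expand $F_1$ about the point attached to $w$ if $w\in\mathcal S_-$, and about the origin otherwise. Each monomial that occurs has exponents with $\sum j_ik_i\ge0.48mT$. Let $|F|_w$ be the largest absolute value of a coefficient of $F$. By \eqref{local},
$$
\log|F_1(\boldsymbol\xi)|_w\le\log|F|_w+\sum_id_i\log^+|\xi_{k_i}|_w+O(d_1\eta(w))-0.48\,mT\,g^*(w),
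$$
where $g^*$ equals $g$ on $\mathcal S_-$, $g/q$ on $\mathcal S_+$, and $0$ elsewhere. The product formula and \eqref{xi} now give
$$
0.22\,mT\ell_0\le\Big(0.48\Big(1+\frac1q\Big)-\frac1q\Big)mT\ell_0\ll\frac{(h+q)T}{k_1},
$$
which is false for large $c_6$.

Consequently the solutions $k\ge k_0$ lie in at most $m$ intervals $[k^*,k^*/\sigma]$. The number of solutions in our residue class is then $O(k_0+m\kappa^{-1}sq\log(1/\sigma))$. Summing over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}]
Let $t=\alpha_2/\alpha_1$. If $t$ is not a unit, there is a finite place $v$ with $\big|\log|t|_v\big|\ge\frac12\log2$. It divides $\alpha_1\alpha_2$, so its residue characteristic is at most $H$. If $t$ is a unit, it is a real quadratic unit, and $\big|\log|t|_v\big|\ge\log\frac{1+\sqrt5}2$ at a real place. After interchanging the roots if necessary, $\alpha_1$ is therefore $\delta$-dominant at $v$ with $\delta=\min\{1,1/(3\ell)\}$.

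In Proposition \ref{large} we then have $Z\ll h^2$ and $h/(\delta\ell)\ll h$. So the exponents $q\ge c_2Z^7$ account for $O(h^C)$ indices. Summing the bound of Proposition \ref{smallbin} over the remaining $q$ gives the theorem.
\end{proof}

%------------------------------------------
\section{Shifted powers in Lucas sequences}
%------------------------------------------

To apply Theorem \ref{dominant}, we need to know that shifted binary recurrences are rarely special.

\begin{lem}\label{notspecial}
Let $u_k=A\epsilon^k+B+A'\overline\epsilon^{\,k}$ be a recurrence, where $\epsilon>1$ is a real quadratic unit and $AA'\ne0$. If $B^2\ne4AA'(\epsilon\overline\epsilon)^k$ for all $k$, then the recurrence is not special.
\end{lem}

\begin{proof}
Suppose that $u_{Mj+r}=V_j^q$, with $V$ a linear recurrence sequence. After refining the progression, we may assume that $M$ is even, and that $\epsilon^M$ and the non-zero roots of $V$ generate a torsion-free group. The exponential polynomials in $j$ with roots in this group form a Laurent polynomial ring over $\overline\Q[j]$, which has unique factorization. In this ring $T=\epsilon^{Mj}$ is a non-constant monomial, and $u_{Mj+r}$ is a unit times $(T-z_1)(T-z_2)$. The hypothesis says that the non-zero constants $z_1,z_2$ are distinct. So $u_{Mj+r}$ is squarefree and not a unit, and cannot be a $q$-th power.
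\end{proof}

\begin{proof}[Proof of Corollary \ref{lucas}]
The sequence $u_k=(U_k-c)/a$ is a recurrence of height $O(H)$. Its roots are $\epsilon$, $\overline\epsilon$ and, if $c\ne0$, also $1$. As $(\epsilon-\overline\epsilon)^2$ is positive and not a square, $c^2\ne\pm4/(\epsilon-\overline\epsilon)^2$. By Lemma \ref{notspecial} the recurrence is not special. Apply Theorem \ref{dominant} with $\delta=1$, and count the indices $k<c_0\log H/\log\epsilon$ trivially.
\end{proof}

The roots need not be units when there is no shift. Fix $0<\delta\le1$, and consider a non-degenerate Lucas sequence with characteristic polynomial $X^2-AX+B$, where $|B|\le|A|^{2-\delta}$. It is not special, by Theorem \ref{binary}. For large $|A|$, Theorem \ref{dominant} applies with $\delta/2$ in place of $\delta$, and $\log H\ll\log|\alpha_1|$. The whole sequence therefore contains $O_\delta((\log\log|A|)^C)$ perfect powers, with $C$ absolute.

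%------------------------------------------
\section{The equation of Shorey and Stewart}
%------------------------------------------

We end with the proof of Corollary \ref{quaternary}. The relevant unit may have a logarithm as large as a power of $H$, so the double logarithm in Theorem \ref{dominant} is essential here. Write
$$
X=x^n,\qquad\Delta=b^2-4ac,\qquad\Theta=4acf+bde-ae^2-cd^2-fb^2,
$$
and let $\tau$ denote the divisor function. Since the conic is non-singular, each $X$ gives at most two values of $y$.

If $c=0$, then $b\ne0$ and $(bX+e)y=-(aX^2+dX+f)$. Multiplying by $b^2$ shows that $bX+e$ divides $\Theta$, which leaves $H^{o(1)}$ values of $X$.

If $c\ne0$, put $g=be-2cd$ and $Y=2cy+bX+e$. Equation \eqref{conic} becomes
$$
(\Delta X+g)^2-\Delta Y^2=N,\qquad N=g^2-\Delta(e^2-4cf)=-4c\,\Theta\ne0 .
$$
When $\Delta$ is negative or a square, this has $O(\tau(|N|))$ integer solutions.

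Otherwise let $\epsilon>1$ generate, together with $-1$, the units of norm $1$ in $\Q(\sqrt\Delta)$. The classical bound for the regulator gives $\log\epsilon\ll H^2$. Choose the sign in $\beta=\Delta X+g\pm Y\sqrt\Delta$ so that $|\beta|\ge|N|^{1/2}$. There are at most $\tau(|N|)$ ideals of norm $|N|$. Hence $\beta=\mu\epsilon^k$ with $k\ge0$, where $\mu$ is one of at most $2\tau(|N|)$ integers of norm $N$ with $|N|^{1/2}\le|\mu|<\epsilon|N|^{1/2}$. Thus
$$
X=u_k=\frac{\mu\epsilon^k+\overline\mu\,\epsilon^{-k}-2g}{2\Delta}.
$$
This is a recurrence of order $2$ or $3$ and height at most $(\epsilon H)^{O(1)}$. In the notation of Lemma \ref{notspecial},
$$
B^2-4AA'=\frac{g^2-N}{\Delta^2}=\frac{e^2-4cf}{\Delta}\ne0,
$$
so it is not special. By Theorem \ref{dominant} with $\delta=1$, the number of $k$ for which $u_k$ is a perfect power is
$$
\ll\frac{\log(\epsilon H)}{\log\epsilon}+(\log\log\epsilon H)^C\ll(\log H)^C .
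$$
Altogether there are $O(\tau(|N|)(\log H)^C)=H^{o(1)}$ pairs $(x^n,y)$, as claimed.

\end{document}
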